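\documentclass{amsart}
\usepackage{amsthm,amssymb,esint}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Regularity for nonlinear Maxwell's equations]{Everywhere regularity for
nonlinear time harmonic Maxwell's equations with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of the time harmonic Maxwell's equations in
nonlinear absorbing media are H\"older continuous, and that they are smooth when
the data are smooth. No smallness is assumed. The permittivity and the
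permeability are complex and depend on the intensity of the fields. For isotropic
media the H\"older estimates hold up to a perfectly conducting boundary. For the
Kerr law $(\varepsilon+\chi|E|^2)E$ the result is sharp: all weak solutions are
smooth if and only if $|\arg(\chi/\varepsilon)|<5\pi/6$. We also prove smoothness
for the polarisation dependent Kerr law which describes an electronic response.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded open set and let $\omega\in\C\setminus\{0\}$.
We consider the time harmonic Maxwell's equations
\begin{equation}\label{eq:maxwell}
\left\{\begin{array}{ll}
\curl H=\ii\omega\,\cD(x,E)+J_e&\text{in }\Omega,\\
\curl E=-\ii\omega\,\cB(x,H)+J_m&\text{in }\Omega,
\end{array}\right.
\end{equation}
where the constitutive laws $\cD,\cB\colon\ol\Omega\times\C^3\to\C^3$ may be
nonlinear. The basic example is the isotropic cubic, or Kerr, medium
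\cite{MT,Boyd},
\begin{equation}\label{eq:kerr}
\cD(E)=\varepsilon E+\chi\bigl(|E|^2E+\beta\,(E\cdot E)\ol E\bigr),
\qquad \cB(H)=\mu H .
\end{equation}
Here and below the dot product is bilinear. The imaginary parts of $\varepsilon$
and $\chi$ account for linear and for two-photon absorption, and $\beta$ measures
the sensitivity of the medium to the polarisation. We study Hilbert's nineteenth
problem for \eqref{eq:maxwell}: is a field of finite energy continuous, and is it
smooth when the data are?

The linear case is well understood. After the work of Weber \cite{Weber} and Yin
\cite{Yin} on Lipschitz coefficients, Alberti and Capdeboscq \cite{AC} obtained
H\"older continuity for complex anisotropic coefficients in $W^{1,3+\delta}$.
Alberti \cite{Alberti} then showed that H\"older continuous coefficients suffice,
and that this hypothesis is minimal. In \cite{AC} the authors point out that
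coefficients rougher than VMO call for another method. Their theorem with one
merely bounded parameter requires that parameter to be real, because it rests on
the De Giorgi--Nash theorem, which is false for complex coefficients in three
dimensions \cite{Frehse}.

Nonlinear absorbing media lie in the range left out. The effective permittivity
$\varepsilon+\chi|E(x)|^2$ is complex, and at the outset it is neither continuous
nor bounded. The existing theory of \eqref{eq:maxwell} mostly concerns the
existence of weak solutions in lossless media, see the survey \cite{BM}, or small
solutions \cite{AZ}.

The principal part of the problem is the system $\dv\cD(\nabla v)=0$ for a
complex potential $v$, that is, for two real unknowns. Smoothness and
monotonicity of the law do not imply regularity for such systems, as Mooney and
Savin \cite{MS} have shown. Continuity of the gradient is known for
$\dv(a(|\nabla v|)\nabla v)=0$ with $a$ \emph{real}. This is Uhlenbeck's theorem
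\cite{Uhlenbeck}; see \cite{GMo,DSV,Ok} for later developments,
\cite{Hamburger,Sil} for differential forms, and \cite{Ivert} for related real
diagonal systems. Other non-diagonal structures are known to give H\"older
continuity of the potential \cite{BF}, but not of the field. The recent papers
\cite{KV,QNT} treat $p$-Laplace systems with a complex factor $a(x)$. That factor
does not depend on the field, and cancels when it is frozen. To our knowledge,
everywhere regularity was not known when the phase of the permittivity depends on
the field, nor for \eqref{eq:kerr} with $\beta=1/2$.

We now state our hypotheses. Derivatives on $\C^3$ are meant in the real sense.
Fix $\Lambda\ge1$. A map $A\in C^1(\C^3;\C^3)$ with $A(0)=0$ is a
\emph{monotone law of exponent} $p\ge2$ if there is $\theta\in\C$, $|\theta|=1$,
such that for all $\xi,X\in\C^3$
\begin{equation}\label{eq:mono}
\begin{gathered}
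|A'(\xi)X|\le\Lambda(1+|\xi|)^{p-2}|X|,\\
\Re\bigl(\theta\,A'(\xi)X\cdot\ol X\bigr)\ge\Lambda^{-1}(1+|\xi|)^{p-2}|X|^2 .
\end{gathered}
\end{equation}
Thanks to the phase $\theta$, the real part of the permittivity may be negative,
or change sign with the intensity. We consider monotone laws of three types.
\begin{itemize}
\item[(L)] \emph{Linear laws}: $A(\xi)=\varepsilon\xi$ with
$\varepsilon\in\C^{3\times3}$, and $p=2$.
\item[(I)] \emph{Intensity dependent laws}: $A(\xi)=a(|\xi|)S(|\xi|)\xi$, where
$a$ is a complex scalar, $S$ is a real symmetric matrix, both are of class $C^2$
on $[0,\infty)$, and
\begin{gather*}
|a|+t|a'|+t^2|a''|\le\Lambda(1+t)^{p-2},\\
\Lambda^{-1}I\le S\le\Lambda I,\qquad t|S'|+t^2|S''|\le\Lambda .
\end{gather*}
\item[(K)] \emph{Polarisation dependent Kerr laws}: $A$ is the map $\cD$ in
\eqref{eq:kerr} and $p=4$, with $\varepsilon,\chi\in\C\setminus\{0\}$,
$|\arg(\chi/\varepsilon)|\le\pi/3$ and $0\le\beta\le1/2$.
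\end{itemize}
Type (I) covers complex scalar Kerr and saturable laws, as well as the
birefringent law $\varepsilon\xi+\chi|\xi|^2\xi$ with $\varepsilon$ a real positive
definite matrix and $\chi>0$.

We suppose that for every $x\in\ol\Omega$ the maps $\cD(x,\cdot)$ and
$\cB(x,\cdot)$ are monotone laws of exponents $p$ and $q$ respectively, with
\begin{equation}\label{eq:subcrit}
\frac1p+\frac1q>\frac23,
\end{equation}
and that for some $\gamma\in(0,1)$
\begin{equation}\label{eq:holder}
\begin{aligned}
|\cD(x,\xi)-\cD(y,\xi)|&\le\Lambda|x-y|^\gamma(1+|\xi|)^{p-1},\\
|\cB(x,\xi)-\cB(y,\xi)|&\le\Lambda|x-y|^\gamma(1+|\xi|)^{q-1}.
\end{aligned}
\end{equation}
Condition \eqref{eq:subcrit} forces $p,q<6$, and holds for \eqref{eq:kerr}, where
$p=4$ and $q=2$. The sources satisfy
\begin{equation}\label{eq:sources}
J_e,J_m\in L^s(\Omega;\C^3),\qquad \dv J_e,\ \dv J_m\in L^s(\Omega;\C)
\qquad\text{for some }s>3 .
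\end{equation}
A \emph{weak solution} is a pair $(E,H)\in L^p(\Omega;\C^3)\times L^q(\Omega;\C^3)$
which satisfies \eqref{eq:maxwell} in the sense of distributions.

The main result concerns interior regularity.

\begin{thm}\label{thm:interior}
Assume that \eqref{eq:subcrit}, \eqref{eq:holder} and \eqref{eq:sources} hold, and
that each of the monotone laws $\cD(x,\cdot)$, $\cB(x,\cdot)$ is of type
{\rm(L)}, {\rm(I)} or {\rm(K)}. There is $\alpha>0$, depending only on $p$, $q$,
$\gamma$, $s$ and $\Lambda$, such that every weak solution of \eqref{eq:maxwell}
satisfies
\[
E,H\in C^{0,\alpha}_{\rm loc}(\Omega;\C^3).
\]
On a compact subset of $\Omega$, the H\"older norms are bounded in terms of these
parameters, $\omega$, the two sets, the norms in \eqref{eq:sources},
$\|E\|_{L^p}$ and $\|H\|_{L^q}$. If $\cD$, $\cB$, $J_e$ and $J_m$ are of class
$C^\infty$, then so are $E$ and $H$.
\end{thm}

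The dependence on $x$ is thus allowed to be as rough as in the linear theory of
\cite{Alberti}. We call a law \emph{isotropic} if it commutes with all real
orthogonal matrices. For such laws the estimate extends to a perfectly conducting
boundary.

\begin{thm}\label{thm:boundary}
In addition to the hypotheses of Theorem~\ref{thm:interior}, assume that
$\partial\Omega$ is of class $C^{1,\gamma}$, that $\cD(x,\cdot)$ and
$\cB(x,\cdot)$ are isotropic for $x\in\partial\Omega$, and that $J_m\cdot\nu=0$ on
$\partial\Omega$. Then every weak solution of \eqref{eq:maxwell} with
$E\times\nu=0$ on $\partial\Omega$ satisfies $E,H\in C^{0,\alpha}(\ol\Omega;\C^3)$.
\end{thm}

The two boundary conditions are understood weakly: $\curl E$ and $\dv J_m$ commute
with extension by zero.

In the next two statements $\cD$ and $\cB$ are given by \eqref{eq:kerr}, with
constants $\varepsilon,\chi\in\C\setminus\{0\}$ and $\mu>0$, and smooth sources are
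sources in $C^\infty(\ol\Omega;\C^3)$. For $\beta=0$ the answer is complete.

\begin{thm}\label{thm:sharp}
Let $\beta=0$. All weak solutions of \eqref{eq:maxwell} with smooth sources are
smooth in $\Omega$ if and only if
\[
|\arg(\chi/\varepsilon)|<\frac{5\pi}6 .
\]
If $|\arg(\chi/\varepsilon)|>5\pi/6$, there are bounded weak solutions with
constant sources for which $E$ is nowhere continuous.
\end{thm}

The angle $5\pi/6$ is the onset of intrinsic bistability: beyond it, $|\cD(E)|$ is
no longer an increasing function of $|E|$. For $\beta\ne0$ the law is not of
Uhlenbeck's form even when $\varepsilon$ and $\chi$ are real, and a different
argument is needed.

\begin{thm}\label{thm:polar}
If $0\le\beta\le1/2$ and $|\arg(\chi/\varepsilon)|\le\pi/3$, all weak solutions of
\eqref{eq:maxwell} with smooth sources are smooth in $\Omega$. If $\beta>1$ and
$\varepsilon,\chi>0$, there are bounded weak solutions with constant sources for
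which $E$ is nowhere continuous.
\end{thm}

The three classical mechanisms of the optical Kerr effect are electrostriction,
the nonresonant electronic response and molecular orientation. They correspond to
$\beta=0$, $\beta=1/2$ and $\beta=3$ respectively \cite[\S4.2]{Boyd}, so
Theorem~\ref{thm:polar} decides the question for each of them when
$\varepsilon,\chi>0$.

As in \cite{Uhlenbeck}, we treat laws of type (I) by showing that a power of $|E|$
is a subsolution of a real scalar equation. The usual derivation breaks down for
complex $a$, since it produces the gradient of the phase of $E$. We divide the
equation by $a$ before differentiating it. The phase then drops out of the flux,
at the cost of a non-symmetric coefficient matrix and of a term of the wrong sign,
which is absorbed by taking a large power. For laws of type (K) we use a weighted
inequality due to Cordes \cite{Cordes}, see also \cite{Koshelev}. It applies
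because the Kerr law satisfies a pointwise inequality with constant $24/25$, while
the threshold of the method in three dimensions is $12/11$.

Some questions are left open. We do not treat the range $1/2<\beta\le1$, nonlinear
laws whose loss angle depends on the direction, or inhomogeneous boundary data.
We have not tried to optimise $\alpha$, or the angle $\pi/3$ in (K).

The paper is organised as follows. In Section~\ref{sec:holder} we deduce
Theorems~\ref{thm:interior} and \ref{thm:boundary} from an estimate for the frozen
static problem. In Section~\ref{sec:intensity} we prove this estimate for laws of
type (I), together with Theorem~\ref{thm:sharp}. Section~\ref{sec:cordes} deals with
laws of type (K) and with Theorem~\ref{thm:polar}. The appendix contains a proof of
Cordes' inequality in the form that we need.

\section{H\"older regularity for $E$ and $H$}\label{sec:holder}

We write $B_R$ for a ball of radius $R$, and $(f)_r$ for the mean of $f$ over the
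concentric ball $B_r$. Integrating \eqref{eq:mono} along segments gives
\begin{equation}\label{eq:mono2}
\begin{gathered}
|A(\xi)-A(\eta)|\le C(1+|\xi|+|\eta|)^{p-2}|\xi-\eta|,\\
\Re\bigl(\theta(A(\xi)-A(\eta))\cdot\ol{(\xi-\eta)}\bigr)
\ge c(1+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
\end{gathered}
\end{equation}
By the Browder--Minty theorem, the Dirichlet problem for
\begin{equation}\label{eq:frozen}
\dv A(\nabla v)=0
\end{equation}
is therefore uniquely solvable in $W^{1,p}(B_R;\C)$. By the method of difference
quotients, its solutions belong to $H^2_{\rm loc}$. For these facts, and for the
linear theory of strongly elliptic systems, we refer to \cite{GM}.

The heart of the paper is the following estimate.

\begin{prop}\label{prop:frozen}
Let $A$ be a monotone law of type {\rm(L)}, {\rm(I)} or {\rm(K)}. There exist
$\alpha_0\in(0,1)$ and $C_0$, depending only on $p$ and $\Lambda$, such that every
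weak solution $v\in W^{1,p}(B_R;\C)$ of \eqref{eq:frozen} satisfies
\begin{equation}\label{eq:R}
\sup_{B_{R/2}}|\nabla v|+R^{\alpha_0}[\nabla v]_{C^{0,\alpha_0}(B_{R/2})}
\le C_0\Bigl(\fint_{B_R}|\nabla v|^2\Bigr)^{1/2}.
\end{equation}
\end{prop}

This is classical for type (L). The other two types are treated in
Sections~\ref{sec:intensity} and \ref{sec:cordes}. The passage to Maxwell's
equations uses no further information on the laws.

\begin{prop}\label{prop:transfer}
Assume that \eqref{eq:subcrit}, \eqref{eq:holder} and \eqref{eq:sources} hold, and
that all the monotone laws $\cD(x,\cdot)$, $\cB(x,\cdot)$ satisfy \eqref{eq:R} with
the same $\alpha_0$ and $C_0$. Then every weak solution of \eqref{eq:maxwell} is in
$C^{0,\alpha}_{\rm loc}$, where $\alpha>0$ depends only on $\alpha_0$, $\gamma$ and
$s$. The local norms are bounded in terms of $\alpha_0$, $C_0$ and the quantities
listed in Theorem~\ref{thm:interior}.
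\end{prop}

We shall use the regularised Poincar\'e operator of a ball \cite{CM}. To a
divergence free field $F$ it associates a field $T$ with $\curl T=F$, and it gains
one derivative in $L^r$, $1<r<\infty$, and in H\"older spaces. We first derive the
theorems, and then prove Proposition~\ref{prop:transfer}.

\begin{proof}[Proof of Theorems~\ref{thm:interior} and \ref{thm:boundary}]
Interior H\"older continuity follows from the two propositions.

\emph{Smoothness.} Let the data be smooth, and suppose that
$E,H\in C^{k,\alpha}_{\rm loc}$ for some $k\ge0$. Then $\curl E\in
C^{k,\alpha}_{\rm loc}$. Near a point $x_0$ we may thus write $E=\nabla u+T$, with
$u$ and $T$ in $C^{k+1,\alpha}$, and
\[
\dv\cD(x,\nabla u+T)=\ii\omega^{-1}\dv J_e .
\]
The linearised system has $C^{k,\alpha}$ coefficients. After multiplication by the
phase $\theta$ of $\cD(x_0,\cdot)$, it satisfies the Legendre condition near $x_0$.
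Schauder estimates applied to the difference quotients of $u$ give
$u\in C^{k+2,\alpha}$. Hence $E\in C^{k+1,\alpha}_{\rm loc}$. The same holds for $H$,
and we conclude by induction.

\emph{Flattening the boundary.} Let $X(y')$ be a $C^{1,\gamma}$ parametrisation of
$\partial\Omega$ near a given point, $N(y')$ the inner unit normal and $\varrho_t$ a
standard mollifier on $\R^2$. The map
\[
\Phi(y)=X(y')+y_3\,(\varrho_{|y_3|}*N)(y')
\]
is a $C^{1,\gamma}$ diffeomorphism near the origin. It sends $\{y_3>0\}$ into
$\Omega$, and $\partial_3\Phi=N$ on $\{y_3=0\}$. Set $P=\nabla\Phi$; we may assume
$\det P>0$. The fields $P^TE\circ\Phi$ and $P^TH\circ\Phi$ solve
\eqref{eq:maxwell} in a half ball, with sources $(\det P)P^{-1}J\circ\Phi$, with the
law
\[
\tilde\cD(y,\xi)=(\det P)\,P^{-1}\cD(\Phi(y),P^{-T}\xi),
\]
and with the analogous law $\tilde\cB$. The boundary conditions are preserved. So are
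\eqref{eq:mono}, \eqref{eq:holder} and \eqref{eq:sources}, with new constants. The
same is true of \eqref{eq:R}, by a linear change of variables and a covering
argument.

\emph{Reflection.} Let $\Sigma={\rm diag}(1,1,-1)$. We extend the new electric field
and $J_e$ to $\{y_3<0\}$ by the rule $F(y)=-\Sigma F(\Sigma y)$, and the new magnetic
field and $J_m$ by the rule $F(y)=\Sigma F(\Sigma y)$. The tangential part of $H$ and
the normal part of $J_e$ are then even. The tangential part of $E$ and the normal part
of $J_m$ are odd, and have zero trace. Hence no surface term appears:
\eqref{eq:sources} and \eqref{eq:maxwell} hold in a full ball, provided that for
$y_3<0$ we set
\[
\tilde\cD(y,\xi)=-\Sigma\tilde\cD(\Sigma y,-\Sigma\xi),\qquad
\tilde\cB(y,\xi)=\Sigma\tilde\cB(\Sigma y,\Sigma\xi).
\]
On $\{y_3=0\}$, the matrix $P\Sigma P^{-1}$ is the orthogonal reflection in the
tangent plane. By isotropy, the two definitions of each law agree there. The extended
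laws therefore satisfy \eqref{eq:holder}, and Proposition~\ref{prop:transfer} gives
Theorem~\ref{thm:boundary}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
We may assume $\gamma\le\min(1/2,1-3/s)$. All balls are centred at a point $x_0$ of a
fixed compact subset of $\Omega$ and have small radius. The constants do not depend
on $x_0$. Set
\[
m_E(R)=\Bigl(\fint_{B_R}(1+|E|)^p\Bigr)^{1/p},\qquad
m_H(R)=\Bigl(\fint_{B_R}(1+|H|)^q\Bigr)^{1/q}.
\]
We write the estimates for $E$. Those for $H$ follow by exchanging the roles of the
two fields.

\emph{Step 1. Decomposition.} We have $\curl E\in L^{q'}$, and \eqref{eq:subcrit}
says that $W^{1,q'}\subset L^p$. Hence $E=\nabla u+T$ in $B_R$, where
$u\in W^{1,p}(B_R;\C)$ and, by scaling,
\begin{equation}\label{eq:tau}
\tau(R):=\Bigl(\fint_{B_R}|T|^p\Bigr)^{1/p}
\le CR\Bigl(\fint_{B_R}|\curl E|^{q'}\Bigr)^{1/q'}
\le C\bigl(R\,m_H(R)^{q-1}+R^\gamma\bigr).
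\end{equation}

\emph{Step 2. Comparison.} Let $A=\cD(x_0,\cdot)$, and let
$v\in u+W^{1,p}_0(B_R;\C)$ solve \eqref{eq:frozen}. Since
$\dv\cD(x,E)=f:=\ii\omega^{-1}\dv J_e$, we obtain from \eqref{eq:mono2}, with
$\varphi=\ol{u-v}$,
\[
c\fint_{B_R}|\nabla\varphi|^p\le
\Bigl|\fint_{B_R}\bigl(A(\nabla u)-\cD(x,E)\bigr)\cdot\nabla\varphi-f\varphi\Bigr|.
\]
By \eqref{eq:mono2} and \eqref{eq:holder},
\[
|A(\nabla u)-\cD(x,E)|\le C(1+|E|+|T|)^{p-2}|T|+CR^\gamma(1+|E|)^{p-1}.
\]
The term in $f$ is at most $CR^{1-3/s}(\fint|\nabla\varphi|^p)^{1/p}$, by
Poincar\'e's inequality. As $m_E\ge1$, H\"older's inequality yields
\begin{equation}\label{eq:d}
d(R):=\Bigl(\fint_{B_R}|E-\nabla v|^p\Bigr)^{1/p}
\le C\Bigl(\tau+\tau^{\frac1{p-1}}m_E^{\frac{p-2}{p-1}}
+R^{\frac\gamma{p-1}}m_E\Bigr),
\end{equation}
where $\tau$ and $m_E$ are evaluated at $R$.

\emph{Step 3. Bootstrap.} Let $0<\sigma\le1/2$. The bound on the supremum in
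\eqref{eq:R} gives $m_E(\sigma R)\le C_1m_E(R)+C\sigma^{-3/p}d(R)$, where $C_1$ does
not depend on $\sigma$. Given $b>0$, choose $\sigma$ such that
$C_1+2\le\sigma^{-b/2}$. By \eqref{eq:d} and Young's inequality, for all small $R$
\[
m_E(\sigma R)\le\sigma^{-b/2}m_E(R)+C_\sigma\tau(R).
\]
Iterating, we see that $\tau(R)\le CR^{-b}$ implies $m_E(R)\le CR^{-b}$. In view of
\eqref{eq:tau}, if $m_H(R)\le CR^{-b'}$, then $m_E(R)\le CR^{-b}$ for every $b>0$
with $b\ge(q-1)b'-1$.

Let $\eta=3/p+3/q-2>0$ and $\delta=\alpha_0\gamma/60$. We claim that for all
$k\ge0$
\[
m_E(R)\le C_kR^{-\max(3/p-k\eta,\,\delta)},\qquad
m_H(R)\le C_kR^{-\max(3/q-k\eta,\,\delta)} .
\]
For $k=0$ this is the integrability of $E$ and $H$. The inductive step follows from
\[
(q-1)\Bigl(\frac3q-k\eta\Bigr)-1\le\frac3p-(k+1)\eta,\qquad (q-1)\delta\le\frac12,
\]
and from the symmetric inequalities. After finitely many steps,
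$m_E(R)+m_H(R)\le CR^{-\delta}$.

\emph{Step 4. H\"older continuity.} Now \eqref{eq:tau} gives $\tau(R)\le CR^\gamma$.
Since $p<6$, \eqref{eq:d} gives $d(R)\le CR^{\gamma/10}$. By \eqref{eq:R}, for
$r\le R/2$
\[
\Bigl(\fint_{B_r}|E-(E)_r|^p\Bigr)^{1/p}
\le C\Bigl(\frac rR\Bigr)^{\alpha_0}R^{-\delta}
+C\Bigl(\frac Rr\Bigr)^{3/2}R^{\gamma/10}.
\]
With $r=R^{1+\gamma/30}$, the right-hand side is at most
$CR^\delta\le Cr^{\alpha_0\gamma/61}$. Campanato's characterisation of H\"older
spaces concludes the proof.
\end{proof}

\section{Intensity dependent materials}\label{sec:intensity}

In this section $A(\xi)=a(|\xi|)S(|\xi|)\xi$ is a monotone law of type (I).
Replacing $a$ by $\theta a$, we assume $\theta=1$. We write $w(t)=(1+t)^{p-2}$, and
we sum over repeated indices. Unless otherwise stated, constants depend only on $p$
and $\Lambda$.

The first lemma identifies the real scalar operator attached to $A$.

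\begin{lem}\label{lem:b}
We have $\Re a\ge\Lambda^{-2}w$, so that $\kappa=ta'/a$ is bounded. For $\xi\ne0$
set $t=|\xi|$ and $e=\xi/t$, and define a real matrix $\fb(\xi)$ by
\[
\fb(\xi)\zeta=S\zeta+\Re\bigl[(\ol e\cdot\zeta)\,tS'e
+\kappa\,(Se\cdot\zeta)\,\ol e\,\bigr],\qquad\zeta\in\R^3 .
\]
Then $|\fb(\xi)|\le C$ and $\fb(\xi)\zeta\cdot\zeta\ge\Lambda^{-2}|\zeta|^2$.
\end{lem}

\begin{proof}
Taking $X=\ii\xi$ in \eqref{eq:mono}, for which $A'(\xi)X=aSX$, gives the lower bound
on $\Re a$. The bound on $|\fb|$ follows. In general
\[
A'(\xi)X=a\bigl[SX+\Re(\ol e\cdot X)\,(\kappa S+tS')e\bigr].
\]
Let $z=(\kappa S+tS')e\cdot\zeta\in\C$. Then
$\fb\zeta\cdot\zeta=S\zeta\cdot\zeta+\Re(z\,\ol e\cdot\zeta)$, and we are done if
$z=0$. Otherwise we take $X=z\zeta$, and find
\[
A'(\xi)X\cdot\ol X=a\,|z|^2\;\fb\zeta\cdot\zeta .
\]
By \eqref{eq:mono}, $(\Re a)\,\fb\zeta\cdot\zeta\ge\Lambda^{-1}w|\zeta|^2$. The claim
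follows since $0<\Re a\le\Lambda w$.
\end{proof}

We work at first with the truncated laws
\[
A_M(\xi)=a_M(|\xi|)S_M(|\xi|)\xi,\qquad
a_M(t)=a(\min(t,M)),\quad S_M(t)=S(\min(t,M)).
\]
For $|\xi|\ne M$ they satisfy \eqref{eq:mono} with the weight $w(\min(|\xi|,M))$, and
with a constant independent of $M>0$. In particular each $A_M$ is globally Lipschitz
and strongly monotone. For the truncated law we set $\fb=S(M)$ and $\kappa=0$ when
$|\xi|\ge M$, and $\fb(0)=S(0)$.

\begin{lem}\label{lem:sub}
Let $v\in H^1(B_R;\C)$ be a weak solution of $\dv A_M(\nabla v)=0$. Set $E=\nabla v$,
$t=|E|$ and $\fb=\fb(E)$. Then $E\in H^1_{\rm loc}\cap L^\infty_{\rm loc}$. There
exist $n\ge4$ and $c,C>0$, independent of $M$, such that
\begin{equation}\label{eq:sub}
\int\fb\nabla(t^n)\cdot\nabla\psi+c\int t^{n-2}|\nabla E|^2\psi\le0
\end{equation}
for all compactly supported $\psi\in H^1\cap L^\infty$ with $\psi\ge0$, and
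\begin{equation}\label{eq:sup}
\sup_{B_{R/2}}t\le C\Bigl(\fint_{B_R}t^2\Bigr)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. An integral identity.} Difference quotients give $E\in H^1_{\rm loc}$.
Let $F=S_M(t)E\in H^1_{\rm loc}$, and let $e=E/t$ where $t>0$. Recall that
$\nabla t=0$ a.e.\ on each level set of $t$. Dividing the equation
$\dv(a_M(t)F)=0$ by $a_M(t)$, we obtain
\begin{equation}\label{eq:divF}
\dv F=-\kappa\,S_Me\cdot\nabla t\qquad\text{a.e.}
\end{equation}
Any two smooth fields satisfy
\begin{equation}\label{eq:null}
\partial_i\bigl(\ol E_k\partial_kF_i-\ol E_i\dv F\bigr)
=\partial_i\ol E_k\,\partial_kF_i-\dv\ol E\,\dv F .
\end{equation}
For our fields we have $\partial_kE_j=\partial_jE_k$, whence
$\Re(\ol E_k\partial_kE_j)=t\,\partial_jt$. Together with \eqref{eq:divF}, this shows
that
\[
\Re\bigl(\ol E_k\partial_kF_i-\ol E_i\dv F\bigr)=t\,(\fb\nabla t)_i .
\]
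The real part of the right-hand side of \eqref{eq:null} is
\[
Q=S_M\nabla E_k\cdot\nabla\ol E_k
+\Re\bigl[\partial_i\ol E_k\,(S_M'E)_i\,\partial_kt-\dv\ol E\,\dv F\bigr].
\]
By \eqref{eq:divF}, the bracket is bounded by $C|\nabla E||\nabla t|$. Hence
\begin{equation}\label{eq:Q}
Q\ge\frac1{2\Lambda}|\nabla E|^2-C_2|\nabla t|^2 .
\end{equation}

Let $\phi\in C^1([0,\infty))$ be such that $\phi'(0)=0$, and such that $\phi$ and
$t\phi'$ are bounded. Let $\psi\in C_c^\infty(B_R)$. Apply \eqref{eq:null} to
mollifications $E^j$ and $F^j$, and test it against $\phi(|E^j|)\psi$. The functions
$\phi(|E^j|)$ and $E^j\phi'(|E^j|)$ are uniformly bounded, and they converge a.e.\
along a subsequence. We may therefore pass to the limit, and obtain
\begin{equation}\label{eq:id}
\int t\phi(t)\,\fb\nabla t\cdot\nabla\psi
+\int\bigl[t\phi'(t)\,\fb\nabla t\cdot\nabla t+\phi(t)Q\bigr]\psi=0 .
\end{equation}

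\emph{Step 2. Local boundedness.} On $\{t>M\}$ we have $\fb=S(M)$, and
\[
Q=S(M)\nabla E_k\cdot\nabla\ol E_k\ge S(M)\nabla t\cdot\nabla t,
\]
because $\nabla t=\Re(\ol e_k\nabla E_k)$. Take $\phi=g(t)/t$, where $g$ is smooth
and nondecreasing, vanishes on $[0,M]$, and equals $1$ on $[M+\delta,\infty)$. For
$\psi\ge0$, the second integral in \eqref{eq:id} is then nonnegative. Letting
$\delta\to0$, we find that $(t-M)_+$ is a weak subsolution for the constant
coefficient operator $\dv(S(M)\nabla\,\cdot\,)$. It is therefore locally bounded.

\emph{Step 3. The subsolution.} We may now take $\phi=t^{n-2}$ in \eqref{eq:id}. Choose
$n\ge4$ such that $(n-2)\Lambda^{-2}\ge C_2$. Then Lemma~\ref{lem:b} and \eqref{eq:Q}
give \eqref{eq:sub} for smooth $\psi$, and the general case follows by approximation.
Thus $t^n$ is a nonnegative subsolution of a real, uniformly elliptic equation in
divergence form with bounded measurable coefficients. The supremum of such a function
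on $B_{R/2}$ is controlled by its $L^r$ mean on $B_R$, for every $r>0$
\cite[Theorem~4.1]{HL}. The choice $r=2/n$ gives \eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frozen} for type {\rm(I)}]
Steps 2 to 4 follow the classical scheme of two alternatives
\cite{Uhlenbeck,GMo}.

\emph{Step 1. Removal of the truncation.} Let $v_M\in v+H^1_0(B_R;\C)$ solve
$\dv A_M(\nabla v_M)=0$, and write $w_M(t)=w(\min(t,M))$. For $t,r\ge0$ and
$\delta>0$ we have
\[
w_M(t)\,t\,r\le\delta\,w_M(t)t^2+C_\delta(1+r)^p,
\]
as is seen by distinguishing the cases $r\le\delta t$ and $r>\delta t$. Testing the
equation with $\ol{v_M-v}$ therefore gives
\[
\int_{B_R}w_M(|\nabla v_M|)\,|\nabla v_M|^2\le C\int_{B_R}(1+|\nabla v|)^p .
\]
By \eqref{eq:sup}, the gradients $\nabla v_M$ are locally bounded, uniformly in $M$.
On each compact subset, $v_M$ thus solves \eqref{eq:frozen} for large $M$, and is
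bounded in $H^2$.

A subsequence converges, weakly in $H^1(B_R)$ and with gradients converging a.e., to a
solution $\tilde v$ of \eqref{eq:frozen}. By Fatou's lemma $\nabla\tilde v\in L^p$, so
that $\tilde v\in v+W^{1,p}_0(B_R;\C)$. By uniqueness, $\tilde v=v$. Hence
$E=\nabla v$ is locally bounded, and $v$ locally solves the truncated equation for
large $M$. In particular \eqref{eq:sub} and \eqref{eq:sup} hold for $v$.

By Campanato's theorem and a covering argument, it remains to prove the following. If
$|E|\le M_0$ in a ball $B_\rho$, then
\begin{equation}\label{eq:decay}
U(r):=\fint_{B_r}|E-(E)_r|^2\le CM_0^2(r/\rho)^{2\alpha_0},\qquad 0<r\le\rho .
\end{equation}
In Steps 2 and 3 we normalise $\rho=1$ and $t=|E|\le1$. This replaces $A$ by
$A(M_0\,\cdot\,)/(M_0w(M_0))$, and does not affect \eqref{eq:sub}. For $|\xi|\le1$, the
new law satisfies \eqref{eq:mono} with the weight
\[
\tilde w(|\xi|)=w(M_0|\xi|)/w(M_0),\qquad|\xi|^{p-2}\le\tilde w(|\xi|)\le1 .
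\]
Moreover $|A''(\xi)|\le C$ for $1/4\le|\xi|\le1$, uniformly in $M_0$.

\emph{Step 2. The alternative.} We claim that for every $\delta\in(0,1)$ either
\begin{equation}\label{eq:alt1}
\sup_{B_{1/4}}t^n\le1-\delta,
\end{equation}
or else
\begin{equation}\label{eq:alt2}
U(1/4)\le C\delta^{1/2}\quad\text{and}\quad|(E)_{1/4}|\ge1-C\delta^{1/4}.
\end{equation}
By \eqref{eq:sub}, $h=1-t^n$ is a nonnegative supersolution. The weak Harnack
inequality \cite[Theorem~8.18]{GT} states that
$\int_{B_{1/2}}h\le C\inf_{B_{1/4}}h$. If \eqref{eq:alt1} fails, then
$\int_{B_{1/2}}h\le C\delta$. Take $\psi=\eta^2(h+\delta)^{-1/2}$ in \eqref{eq:sub},
where $\eta$ is a cut-off function between $B_{1/4}$ and $B_{1/2}$. Young's inequality
gives
\[
\int_{B_{1/4}}t^{n-2}|\nabla E|^2\le C\int_{B_{1/2}}(h+\delta)^{1/2}\le C\delta^{1/2}.
\]
The field $Z=t^{n/2-1}E$ satisfies $|\nabla Z|^2\le Ct^{n-2}|\nabla E|^2$ and
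$|E-Z|\le h$. Poincar\'e's inequality for $Z$ gives the first part of
\eqref{eq:alt2}. The second part follows, since $1-t\le h$.

\emph{Step 3. Linearisation.} We claim that if $r\le1$ and $|(E)_r|\ge1/2$, then
\begin{equation}\label{eq:lin}
U(\sigma r)\le C_3\bigl(\sigma^2+\sigma^{-3}U(r)\bigr)U(r),\qquad0<\sigma\le1/4 .
\end{equation}
By scaling, take $r=1$, and set $\xi=(E)_1$. We test the equation
$\dv(A'(E)\nabla E_k)=0$ with $\eta^2\,\ol{(E_k-\xi_k)}$, where $\eta$ is now a
cut-off function between $B_{1/2}$ and $B_1$. This gives
\[
\int_{B_{1/2}}t^{p-2}|\nabla E|^2\le\int\eta^2\tilde w(t)|\nabla E|^2\le CU(1).
\]
Let $V(E)=|E|^{p/2-1}E$. As $|E|\le1$ and $1/2\le|\xi|\le1$, the quantities
$|V(E)-V(\xi)|$ and $|E-\xi|$ are comparable. Sobolev's inequality for $V(E)-V(\xi)$
yields
\[
\int_{B_{1/2}}|E-\xi|^4\le CU(1)^2 .
\]
Let $L=A'(\xi)$, which is a constant strongly elliptic tensor. We have
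\[
|A(E)-A(\xi)-L(E-\xi)|\le C|E-\xi|^2 .
\]
This follows from Taylor's formula if $|E-\xi|\le1/4$, and is obvious otherwise.
Consequently, the solution $z\in v+H^1_0(B_{1/2};\C)$ of $\dv(L\nabla z)=0$ satisfies
$\int_{B_{1/2}}|E-\nabla z|^2\le CU(1)^2$. Finally,
\[
\fint_{B_\sigma}|\nabla z-(\nabla z)_\sigma|^2
\le C\sigma^2\int_{B_{1/2}}|\nabla z-\xi|^2\le C\sigma^2U(1),
\]
and \eqref{eq:lin} follows.

Fix $\sigma\le1/4$ with $C_3\sigma\le1/2$. Then fix $\delta$ so small that
\eqref{eq:alt2} implies
\[
|(E)_{1/4}|\ge\frac34,\qquad C_3\sigma^{-3}U(1/4)\le\frac\sigma2,\qquad
\frac{\sigma^{-3/2}U(1/4)^{1/2}}{1-\sigma^{1/2}}\le\frac14 .
\]
We have $|(E)_{\sigma r}-(E)_r|\le\sigma^{-3/2}U(r)^{1/2}$. By induction,
\eqref{eq:alt2} thus implies $|(E)_{\sigma^j/4}|\ge1/2$ and
$U(\sigma^j/4)\le\sigma^jU(1/4)$ for all $j\ge0$. In that case $U(r)\le Cr$ for all
$r\le1$.

\emph{Step 4. Iteration.} We return to the original normalisation, and apply the
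alternative successively in the balls $B_{4^{-j}\rho}$, with the bounds
$M_j=(1-\delta)^{j/n}M_0$. As long as \eqref{eq:alt1} occurs, we have
$|E|\le M_{j+1}$ in the next ball. If it fails for the first time at the index $j$,
then $U(r)\le CM_j^2\,r/(4^{-j}\rho)$ for all $r\le4^{-j}\rho$. In all cases
\eqref{eq:decay} holds, for any $\alpha_0\in(0,1/2]$ such that
$4^{-\alpha_0}\ge(1-\delta)^{1/n}$.
\end{proof}

We close this section with the sharp result for the scalar Kerr law.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a(t)=\varepsilon+\chi t^2$ and $\vartheta=|\arg(\chi/\varepsilon)|\in[0,\pi]$.

Suppose $\vartheta<5\pi/6=\pi/2+\pi/3$. We can choose $\theta$ such that
$\Re(\theta\varepsilon)>0$ and $\varphi:=|\arg(\theta\chi)|<\pi/3$. With
$y=\ol\xi\cdot X$, we have
\[
\cD'(\xi)X\cdot\ol X=\varepsilon|X|^2+\chi\bigl(|\xi|^2|X|^2+|y|^2+\ol y^{\,2}\bigr).
\]
Since $|y|\le|\xi||X|$, it follows that
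\[
\Re\bigl(\theta\,\cD'(\xi)X\cdot\ol X\bigr)\ge
\bigl[\Re(\theta\varepsilon)+|\chi|(2\cos\varphi-1)|\xi|^2\bigr]|X|^2 .
\]
Thus $\cD$ is a monotone law of type (I) with $p=4$ and $S=I$, and
Theorem~\ref{thm:interior} applies.

For the converse, let $g(t)=t|a(t)|$. We have
\[
\frac{d(g^2)}{d(t^2)}=|\varepsilon|^2+4|\varepsilon||\chi|t^2\cos\vartheta+3|\chi|^2t^4 .
\]
This expression changes sign if $\vartheta>5\pi/6$, and has a double zero at some
$t_0>0$ if $\vartheta=5\pi/6$. Let $t(x_1)>0$ be any bounded measurable function with
$g(t(x_1))=D(x_1)$, where $D$ is smooth and positive. Then
\[
E=\frac{D(x_1)}{a(t(x_1))}\,\mathbf e_1,\qquad H=0,\qquad
J_e=-\ii\omega D(x_1)\mathbf e_1,\qquad J_m=0
\]
is a weak solution of \eqref{eq:maxwell}, and $|E|=t$.

If $\vartheta>5\pi/6$, there are $t_1\ne t_2$ with $g(t_1)=g(t_2)>0$. We take $D$
equal to this constant, and we let $t$ assume each of the values $t_1$, $t_2$ on a set
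of positive measure in every interval. Then $E$ is nowhere continuous.

If $\vartheta=5\pi/6$, then $g$ is a homeomorphism of $[0,\infty)$ with $g'(t_0)=0$.
We take $D$ affine, nonconstant, positive on $\ol\Omega$, and equal to $g(t_0)$ at a
point of $\Omega$. Then $|E|=g^{-1}(D)$ is not Lipschitz near that point.
\end{proof}

\section{Proof of Theorem~\ref{thm:polar} using Cordes estimates}\label{sec:cordes}

We first state the weighted inequality that we need. It goes back to Cordes
\cite{Cordes}, and a proof is given in the appendix. We denote by
$\nabla_0^2f=\nabla^2f-\frac13(\Delta f)I$ the trace free part of the Hessian, and we
use the Euclidean norm on matrices.

\begin{lem}\label{lem:cordes}
Let $y\in\R^3$, and let $f\in H^2(\R^3;\C)$ have compact support. Then
\[
\int\frac{|\nabla^2f|^2}{|x-y|}\,dx\le\frac54\int\frac{|\Delta f|^2}{|x-y|}\,dx,
\qquad
\int\frac{|\nabla_0^2f|^2}{|x-y|}\,dx\le\frac{11}{12}\int\frac{|\Delta f|^2}{|x-y|}\,dx .
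\]
\end{lem}

The next lemma contains all the information about the Kerr law that we shall use.

\begin{lem}\label{lem:2425}
Let $A$ be of type {\rm(K)}, and let $v\in W^{1,4}(B_R;\C)$ be a weak solution of
\eqref{eq:frozen}. Then $v\in H^2_{\rm loc}$ and
\begin{equation}\label{eq:2425}
|\Delta v|^2\le\frac{24}{25}\,|\nabla_0^2v|^2\qquad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
We know that $E=\nabla v\in H^1_{\rm loc}\subset L^6_{\rm loc}$, so the chain rule
applies to $A(E)$. With $W=\nabla^2v$ and $\lambda=\Delta v$, the equation reads
\[
\Bigl(\frac\varepsilon\chi+|E|^2\Bigr)\lambda+\beta(E\cdot E)\ol\lambda
+(1+2\beta)\,\ol E\cdot WE+E\cdot\ol WE=0\qquad\text{a.e.}
\]
Fix a point where this holds. If $E=0$, then $\lambda=0$. Otherwise, divide by $|E|^2$
and set $z=\varepsilon/(\chi|E|^2)$. The equation and \eqref{eq:2425} are invariant
under
\[
(E,W)\mapsto(e^{\ii\varphi}OE,\ e^{\ii\varphi}OWO^T),\qquad O\in O(3).
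\]
We may thus assume $E/|E|=(c_1,\ii c_2,0)$, with $c_1\ge c_2\ge0$ and
$c_1^2+c_2^2=1$. Write $\lambda=\lambda_1+\ii\lambda_2$ and
$\nabla_0^2v=X+\ii Y$, where $X$ and $Y$ are real, symmetric and trace free. The
equation becomes
\begin{equation}\label{eq:split}
z\lambda+d_1\lambda_1+\ii d_2\lambda_2=-(R_1+\ii R_2),
\end{equation}
where
\begin{align*}
3d_1&=5(1+\beta)c_1^2+(3-\beta)c_2^2,&
R_1&=2(1+\beta)c_1^2X_{11}+2\beta c_2^2X_{22}+2c_1c_2Y_{12},\\
3d_2&=5(1+\beta)c_2^2+(3-\beta)c_1^2,&
R_2&=2(1+\beta)c_2^2Y_{22}+2\beta c_1^2Y_{11}+2c_1c_2X_{12}.
\end{align*}

As $X$ is trace free, for real $a_1$ and $a_2$ we have
\[
(a_1X_{11}+a_2X_{22})^2\le\tfrac23(a_1^2-a_1a_2+a_2^2)(X_{11}^2+X_{22}^2+X_{33}^2).
\]
By the Cauchy--Schwarz inequality,
$R_1^2\le N\,(X_{11}^2+X_{22}^2+X_{33}^2+2Y_{12}^2)$, where
\[
N=\tfrac83(1+\beta)^2c_1^4+\bigl(2-\tfrac83\beta(1+\beta)\bigr)c_1^2c_2^2
+\tfrac83\beta^2c_2^4 .
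\]
On the other hand,
\[
\tfrac{24}{25}d_1^2=\tfrac83(1+\beta)^2c_1^4
+\tfrac{16}{15}(1+\beta)(3-\beta)c_1^2c_2^2+\tfrac8{75}(3-\beta)^2c_2^4 .
\]
For $0\le\beta\le1/2$ we have $(1+\beta)(3-\beta)\ge3$ and $5\beta\le3-\beta$.
Comparing coefficients gives $N\le\frac{24}{25}d_1^2$. The same argument applies to
$R_2$, with $c_1$ and $c_2$ exchanged. The two bounds involve different entries of $X$
and $Y$, whence
\begin{equation}\label{eq:Rd}
(R_1/d_1)^2+(R_2/d_2)^2\le\tfrac{24}{25}\bigl(|X|^2+|Y|^2\bigr).
\end{equation}

Now write $z=z_1+\ii z_2$, so that $|z_2|\le\sqrt3\,z_1$. By \eqref{eq:split},
\[
-\frac{R_1}{d_1}\lambda_1-\frac{R_2}{d_2}\lambda_2
=|\lambda|^2+z_1\Bigl(\frac{\lambda_1^2}{d_1}+\frac{\lambda_2^2}{d_2}\Bigr)
+z_2\,\frac{d_1-d_2}{d_1d_2}\,\lambda_1\lambda_2 .
\]
Since $1\le d_1/d_2\le5(1+\beta)/(3-\beta)\le3$, we have
$0\le d_1-d_2\le\frac2{\sqrt3}\sqrt{d_1d_2}$. The sum of the last two terms is
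therefore nonnegative. Hence $|\lambda|^2$ is at most the left-hand side of
\eqref{eq:Rd}, and \eqref{eq:2425} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frozen} for type {\rm(K)}]
We use Widman's hole filling argument \cite{Widman}. By Fubini's theorem, for a.e.\
$y\in B_{3R/4}$ the quantity
\[
I(r)=\int_{B_r(y)}\frac{|\nabla^2v|^2}{|x-y|}\,dx,\qquad0<r\le R/8,
\]
is finite. Fix such a point, and denote by $\|\cdot\|$ the norm of
$L^2(|x-y|^{-1}dx)$. Let $r\le R/16$, let $\eta$ be a cut-off function between
$B_r(y)$ and $B_{2r}(y)$, let $l$ be an affine function, and set $f=\eta(v-l)$. Then
$|\nabla^2f-\eta\nabla^2v|\le CG$, where
\[
G=\bigl(r^{-1}|\nabla(v-l)|+r^{-2}|v-l|\bigr)\,\mathbf1_{B_{2r}(y)\setminus B_r(y)} .
\]
By Lemmas~\ref{lem:cordes} and \ref{lem:2425},
\[
\|\Delta f\|\le\sqrt{\tfrac{24}{25}}\,\|\nabla^2_0f\|+C\|G\|
\le\sqrt{\tfrac{22}{25}}\,\|\Delta f\|+C\|G\| .
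\]
All these norms are finite, so that $I(r)\le\|\nabla^2f\|^2\le C\|G\|^2$.

We choose $l$ in two ways, and use Poincar\'e's inequality on the annulus. A constant
$l$ gives $I(R/16)\le C\fint_{B_R}|\nabla v|^2$. An affine $l$ gives
$I(r)\le C(I(2r)-I(r))$, that is, $I(r)\le\frac C{C+1}I(2r)$. Hence, for some absolute
constant $\alpha_0\in(0,1)$ and all $r\le R/16$,
\[
\frac1r\int_{B_r(y)}|\nabla^2v|^2\le I(r)
\le C\Bigl(\frac rR\Bigr)^{2\alpha_0}\fint_{B_R}|\nabla v|^2 .
\]
The inequality between the outer terms extends by continuity to all $y\in B_{3R/4}$.
Morrey's Dirichlet growth theorem yields \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Let $0\le\beta\le1/2$ and $\theta=\ol\chi/|\chi|$, so that
$\Re(\theta\varepsilon)\ge|\varepsilon|/2$. The cubic map
$K(\xi)=|\xi|^2\xi+\beta(\xi\cdot\xi)\ol\xi$ satisfies
\begin{align*}
\Re\bigl(K'(\xi)X\cdot\ol X\bigr)
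&=|\xi|^2|X|^2+2\bigl(\Re(\ol\xi\cdot X)\bigr)^2+2\beta|\xi\cdot X|^2
+\beta\,\Re\bigl((\xi\cdot\xi)\,\ol{X\cdot X}\bigr)\\
&\ge(1-\beta)|\xi|^2|X|^2 .
\end{align*}
Thus $\cD$ is a monotone law of type (K), and Theorem~\ref{thm:interior} applies.

Now let $\beta>1$ and $\varepsilon,\chi>0$. Choose $c_1,c_2>0$ such that
\[
\chi(\beta-1)c_1^2=\varepsilon+\chi(\beta+1)c_2^2 .
\]
The two vectors $(c_1,\pm\ii c_2,0)$ then have the same image $D\mathbf e_1$ under
$\cD$. Let $\sigma$ be a measurable function on $\R$ with values $\pm1$, which assumes
each of them on a set of positive measure in every interval. Then
\[
E=(c_1,\ii c_2\sigma(x_2),0),\qquad H=0,\qquad J_e=-\ii\omega D\mathbf e_1,\qquad J_m=0
\]
is a weak solution of \eqref{eq:maxwell}, and $E$ is nowhere continuous.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cordes}}

We may assume that $y=0$ and that $f$ is real, and we write $r=|x|$. Since
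$|\nabla_0^2f|^2=|\nabla^2f|^2-\frac13|\Delta f|^2$, it suffices to prove the first
inequality.

\emph{Step 1. Functions which are constant near the origin.} Let $f\in C_c^\infty$ be
such a function. Integrating the identity
\[
|\nabla^2f|^2-|\Delta f|^2=\Delta|\nabla f|^2-\partial_i\partial_j(\partial_if\,\partial_jf)
\]
against $1/r$ gives
\[
\mathcal I(f):=\int\frac{|\nabla^2f|^2-|\Delta f|^2}r\,dx
=\int\frac{|\nabla f|^2-3|\partial_rf|^2}{r^3}\,dx .
\]
We must show that $\mathcal I(f)\le\frac14\int|\Delta f|^2r^{-1}dx$. Both sides are
diagonal in the expansion in spherical harmonics, so we may take $f=u(r)Y$, with $Y$
normalised and of degree $\ell$.

If $\ell=0$, then $\mathcal I(f)\le0$. If $\ell\ge1$, write $u(r)=r\,g(\log r)$, where
$g$ has compact support, and set $L=\ell(\ell+1)$. Then
\begin{gather*}
\mathcal I(f)=\int_\R\bigl(Lg^2-2(g+g')^2\bigr)\le(L-2)\int_\R g^2,\\
\int\frac{|\Delta f|^2}r\,dx=\int_\R\bigl(g''+3g'-(L-2)g\bigr)^2\ge(L-2)^2\int_\R g^2,
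\end{gather*}
where the last inequality follows from Plancherel's theorem. The claim follows,
because $L-2$ is either zero or at least $4$.

\emph{Step 2. Smooth functions.} Let $f\in C_c^\infty$, and write
$f=f(0)+\nabla f(0)\cdot x+\rho$. Let $\eta$ be a smooth function on $\R$ which equals
$1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $\delta$, the function
\[
f_\delta=f-\eta(r/\delta)\,\rho
-\Bigl(1-\eta\Bigl(\frac{\log r}{\log\delta}\Bigr)\Bigr)\nabla f(0)\cdot x
\]
has compact support and is constant near the origin. Moreover
\[
\int\frac{|\nabla^2(f-f_\delta)|^2}r\,dx\le C\bigl(\delta^2+|\log\delta|^{-1}\bigr).
\]
Letting $\delta\to0$ gives the inequality for $f$.

\emph{Step 3. The general case.} Let $\varrho_\delta$ be a nonnegative radial
mollifier. As $1/r$ is superharmonic, we have $\varrho_\delta*r^{-1}\le r^{-1}$. By
Step 2 and Jensen's inequality,
\[
\int\frac{|\nabla^2(\varrho_\delta*f)|^2}r\,dx
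\le\frac54\int\frac{\varrho_\delta*|\Delta f|^2}r\,dx
\le\frac54\int\frac{|\Delta f|^2}r\,dx .
\]
We conclude by Fatou's lemma. \qed

\end{document}
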